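\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator*{\osc}{osc}

\title{Conditions at infinity for the inhomogeneous filtration equation\\ by time integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorems of Grillo, Muratori and Punzo for the filtration equation with variable density in $\R^N$ ($N\ge3$) and a Dirichlet datum at infinity. The proof applies the linear maximum principle to time integrals of $G(u)$. It does not distinguish between degenerate and nondegenerate diffusion, and it allows the datum to vanish or change sign.
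\end{abstract}

\section{Introduction}
Let $N\ge3$ and $T>0$. The subject of this note is the behavior at infinity of \emph{bounded} solutions of the Cauchy problem
\begin{equation}\label{cauchy}
\begin{cases}
\rho\,\pa_t u=\Delta[G(u)] & \text{in } S_T:=\R^N\times(0,T],\\
u=u_0 & \text{in } \R^N\times\{0\}.
\end{cases}
\end{equation}
Our standing hypotheses are
\begin{equation}\tag{$H$}\label{H}
\begin{cases}
(i) & \rho\in C(\R^N),\quad \rho>0;\\
(ii) & G\in C^1(\R),\quad G(0)=0,\quad G'(s)>0 \ \text{ for } s\ne0;\\
(iii) & u_0\in L^\infty(\R^N)\cap C(\R^N).
\end{cases}
\end{equation}
They include the inhomogeneous porous medium equation, where $G(u)=|u|^{m-1}u$ with $m>1$; see \cite{KR,Eid,EK} and the monograph \cite{Vaz}.

Bounded solutions are not unique when the density decays fast, namely when
\begin{equation}\tag{$D$}\label{D}
\int_0^\infty \eta\,\rho^*(\eta)\,d\eta<\infty,\qquad\text{where}\quad \rho^*(\eta):=\max_{|x|=\eta}\rho(x).
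\end{equation}
In that case the limit of $\int_0^tG(u(x,s))\,ds$ as $|x|\to\infty$ can be prescribed (see \cite{KPT} for the linear equation and \cite{P} for general $G$). Grillo, Muratori and Punzo \cite{GMP} proved that one can even impose the pointwise condition
\begin{equation}\label{inf}
\lim_{|x|\to\infty}u(x,t)=a(t)\quad\text{uniformly for } t\in[0,T],
\end{equation}
where $a\in C([0,T])$ and $a(0)=\lim_{|x|\to\infty}u_0(x)$. They obtain existence in three cases: when \eqref{D} holds and $\inf G'>0$, when $a$ is constant, and when \eqref{D} holds and $a>0$. They obtain uniqueness when $\rho$ is bounded. If $G'(0)=0$, they also assume that $G'$ is monotone on each side of the origin, close to it.

For nonconstant $a$, the existence proofs in \cite{GMP} use barriers of the form
\[
G^{-1}\big[G(a(t_0))\pm\big(\sigma+MV(x)+\lambda(t-t_0)^2\big)\big],\qquad -\Delta V\ge\rho .
\]
The time derivative of such a function contains the factor $1/G'$, so in the degenerate case the barrier has to be kept away from zero. This takes an auxiliary subsolution, a careful balance of the parameters and an iteration over short time intervals. Uniqueness is proved by the duality method of \cite{ACP}, with a bound on the flux of the dual solutions through large spheres. The results were extended to more general operators in \cite{KP1,KP2}. Bounded domains are treated in \cite{PS} with barriers of the same type, and there too time-dependent data require nondegeneracy or positivity.

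Here both parts are replaced by direct uses of the maximum principle. Set $v=G(u)$ and $U=\int_0^t v\,ds$. The function $v$ solves the linear equation $\cL v=0$, where $\cL=\rho\,\pa_t-G'(u)\Delta$, and one has
\begin{equation}\label{idea}
\Delta U=\rho\,(u-u_0),\qquad \cL(tv-U)=G'(u)\,\rho\,(u-u_0).
\end{equation}
Since $\cL V\ge G'(u)\rho$, a fixed multiple of $V$ is a barrier for \emph{both} equations, however small $G'(u)$ may be. Adding the two resulting bounds gives a bound for $tv$, and this proves existence (Theorem \ref{exist}). For uniqueness, let $W$ be the difference of the functions $U$ of two solutions. Then $\pa_tW$ and $\Delta W$ have the same sign at every point, which forces $W=0$ (Theorem \ref{uniq}).

Elliptic comparison for $U$ is the method of \cite{KPT,P}. The step we add is the second identity in \eqref{idea}. The combination $t\,\pa_tU-U$ in it is the derivative of $U$ under rescaling of time, a device familiar from \cite{BC}, although no homogeneity of $G$ is needed here. Integration in time as a way to uniqueness goes back to Ole\u{\i}nik (see \cite[Chapter 5]{Vaz}), and it is combined with a maximum principle at infinity in \cite{GIMP,BHSW}. The harmonic barrier that we use for small times comes from the proof of \cite[Theorem 2.3]{GMP}.

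Like \cite{GMP}, we need the classical interior equicontinuity of bounded solutions in order to pass to the limit in approximate problems. It is usually stated without a weight, so the Appendix records the standard argument for a continuous density. That argument is purely local and has no bearing on the condition at infinity.

\section{Existence and uniqueness results}
We keep the notion of solution of \cite{GMP}, and write $B_R:=\{|x|<R\}$.

\begin{definition}\label{def}
A function $u\in C(S_T)\cap L^\infty(S_T)$ is a \emph{solution} of \eqref{cauchy} if
\begin{equation}\label{weak}
\begin{split}
\int_0^\tau\!\!\int_\Omega\big\{\rho\,u\,\pa_t\psi+G(u)\Delta\psi\big\}\,dx\,dt
={}&\int_\Omega\rho\,\big[u(x,\tau)\psi(x,\tau)-u_0(x)\psi(x,0)\big]\,dx\\
&+\int_0^\tau\!\!\int_{\pa\Omega}G(u)\,\pa_\nu\psi\,d\sigma\,dt
\end{split}
\end{equation}
whenever $\Omega\subset\R^N$ is a smooth bounded open set with outer normal $\nu$, $\tau\in(0,T]$, and $\psi\in C^{2,1}(\overline\Omega\times[0,\tau])$ is nonnegative and vanishes on $\pa\Omega\times[0,\tau]$. We set $u(\cdot,0):=u_0$.
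\end{definition}

\subsection{Existence}
Under \eqref{D}, define
\[
V(x):=\int_{|x|}^\infty r^{1-N}\int_0^r\eta^{N-1}\rho^*(\eta)\,d\eta\,dr .
\]
By Fubini's theorem $V(0)=\frac1{N-2}\int_0^\infty\eta\rho^*(\eta)\,d\eta<\infty$. Hence $V\in C^2(\R^N)$ and
\begin{equation}\label{V}
V>0,\qquad -\Delta V=\rho^*(|x|)\ge\rho,\qquad \lim_{|x|\to\infty}V(x)=0 .
\end{equation}

\begin{theorem}\label{exist}
Assume \eqref{H}, let $a\in C([0,T])$ and put $K:=\max\{\|u_0\|_\infty,\|a\|_\infty\}$. Problem \eqref{cauchy} has a solution $u$, with $|u|\le K$, that has the following properties.
\begin{itemize}
\item[$(i)$] If \eqref{D} holds, then for all $x\in\R^N$ and $0<h\le t\le T$
\begin{equation}\label{main}
\big|G(u(x,t))-G(a(t))\big|\le\max_{s\in[t-h,t]}\big|G(a(s))-G(a(t))\big|+\frac{4K}{h}\,V(x).
\end{equation}
In particular, for each $\tau\in(0,T)$, $u(x,t)\to a(t)$ as $|x|\to\infty$ uniformly for $t\in[\tau,T]$.
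\item[$(ii)$] If $\lim_{|x|\to\infty}u_0(x)=a(0)$, and either \eqref{D} holds or $a$ is constant, then $u$ satisfies \eqref{inf}.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{D} is equivalent to the decay hypothesis of \cite{GMP}, which is phrased in terms of a continuous radial majorant of $\rho$. Thus part $(ii)$ contains Theorems 2.2, 2.3 and 2.5 of \cite{GMP}. Part $(i)$ contains Remark 2.6 of that paper, and shows that the extra condition $2G(I)>G(S)$ imposed there can be dropped, a point that was left open.
\end{remark}

\subsection{Uniqueness}
The next statement contains \cite[Theorem 2.8]{GMP}. The density need not be bounded.

\begin{theorem}\label{uniq}
Assume \eqref{H}. If two solutions $u_1,u_2$ of \eqref{cauchy} satisfy
\[
\lim_{|x|\to\infty}\big[u_1(x,t)-u_2(x,t)\big]=0\quad\text{for almost every } t\in(0,T),
\]
then $u_1=u_2$.
\end{theorem}

The two theorems together give the following.

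\begin{corollary}
Assume \eqref{H}, and let $a\in C([0,T])$ satisfy $a(0)=\lim_{|x|\to\infty}u_0(x)$. If \eqref{D} holds or $a$ is constant, then exactly one solution of \eqref{cauchy} satisfies \eqref{inf}.
\end{corollary}

\section{Existence: proofs}
We may assume $K>0$. Put $L:=1+\max_{[-K,K]}G'$. For each integer $n\ge2$ choose, by mollification and cutoff, smooth functions $\rho_n,G_n,a_n,u_{0,n}$ such that:
\begin{itemize}
\item $(1-\frac1n)\rho\le\rho_n\le\rho$ in $\overline B_n$;
\item $G_n(0)=0$, $G'\le G_n'\le G'+\frac1n$ in $[-K,K]$, and $G_n'$ lies between two positive constants in $\R$;
\item $|a_n|\le K$, $a_n=a(0)$ near $t=0$, and $a_n\to a$ uniformly in $[0,T]$;
\item $|u_{0,n}|\le K$ and $|u_{0,n}-a(0)|\le|u_0-a(0)|+\frac1n$ in $\overline B_n$, $u_{0,n}=a(0)$ near $\pa B_n$, and $u_{0,n}\to u_0$ locally uniformly.
\end{itemize}
The problem
\begin{equation}\label{approx}
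\begin{cases}
\rho_n\,\pa_tu_n=\Delta[G_n(u_n)] & \text{in } B_n\times(0,T],\\
u_n=a_n & \text{on } \pa B_n\times(0,T],\\
u_n=u_{0,n} & \text{in } \overline B_n\times\{0\}
\end{cases}
\end{equation}
is uniformly parabolic, with smooth coefficients and smooth compatible data. It therefore has a solution $u_n\in C^{2,1}(\overline B_n\times[0,T])$, by \cite[Chapter V, Theorem 6.1]{LSU}. Set
\[
v_n:=G_n(u_n),\qquad g_n:=G_n(a_n),\qquad \cL_n:=\rho_n\,\pa_t-G_n'(u_n)\,\Delta .
\]
Then $\cL_nv_n=0$, and the maximum principle gives $|u_n|\le K$. Hence $0<G_n'(u_n)\le L$ and $|v_n|\le KL$.

The heart of the proof is the following estimate.

\begin{lemma}\label{key}
Assume \eqref{D}. Let $0\le s<\tau\le T$ and $\omega:=\max_{t\in[s,\tau]}|g_n(t)-g_n(\tau)|$. Then
\[
|v_n(x,\tau)-g_n(\tau)|\le\omega+\frac{4K}{\tau-s}\,V(x)\qquad\forall x\in B_n .
\]
\end{lemma}

\begin{proof}
In $\overline B_n\times[s,\tau]$ define
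\[
P(x,t):=\int_s^t\big[v_n(x,\sigma)-g_n(\sigma)\big]\,d\sigma,\qquad
Z(x,t):=(t-s)\big[v_n(x,t)-g_n(\tau)\big]-P(x,t).
\]
Integrating \eqref{approx} in time gives $\Delta P=\rho_n[u_n(\cdot,t)-u_n(\cdot,s)]$. So, by \eqref{V},
\begin{equation}\label{lapP}
|\Delta P|\le2K\rho\le-\Delta(2KV).
\end{equation}
Since $P=0$ on $\pa B_n$, the elliptic maximum principle yields $|P|\le2KV$.

Next, $\pa_tZ=(t-s)\pa_tv_n+g_n(t)-g_n(\tau)$ and $\Delta Z=(t-s)\Delta v_n-\Delta P$. As $\cL_nv_n=0$, we get
\[
\cL_nZ=\rho_n\big[g_n(t)-g_n(\tau)\big]+G_n'(u_n)\,\Delta P .
\]
By \eqref{lapP}, $|\cL_nZ|\le\cL_n\Psi$ with $\Psi:=(t-s)\omega+2KV$. Moreover $Z=0$ at $t=s$, and $|Z|\le(t-s)\omega$ on $\pa B_n$. The parabolic maximum principle yields $|Z|\le\Psi$. At $t=\tau$ we conclude that
\[
(\tau-s)\,|v_n-g_n(\tau)|\le|Z|+|P|\le(\tau-s)\,\omega+4KV . \qedhere
\]
\end{proof}

The compactness we need is classical (see \cite{DiB,Sacks}, and the Appendix for the weight).

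\begin{lemma}\label{equi}
On each compact subset of $S_T$, the functions $v_n$ with $n$ large are equicontinuous.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{exist}]
We have $|G(u_n)-v_n|\le K/n$, and $G^{-1}$ is uniformly continuous on $G([-K,K])$. By Lemma \ref{equi}, a subsequence of $\{u_n\}$ therefore converges locally uniformly in $S_T$ to a continuous function $u$ with $|u|\le K$, and along it $v_n\to G(u)$. Green's formula gives \eqref{weak} for $u_n$, with $\rho_n,G_n,u_{0,n}$ in place of $\rho,G,u_0$. By dominated convergence, $u$ solves \eqref{cauchy}.

\smallskip
$(i)$ Since $g_n\to G(a)$ uniformly, \eqref{main} is the limit of Lemma \ref{key}. The last assertion follows by letting first $|x|\to\infty$ and then $h\to0$.

\smallskip
$(ii)$ Let $\e>0$. Choose $h\in(0,T]$ such that $|a(t)-a(s)|\le\e$ whenever $|t-s|\le h$; if $a$ is constant, take $h=T$. Choose $R>0$ such that $|u_0-a(0)|\le\e$ outside $B_R$.

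For large $n$, we have $|u_n-a(0)|\le2\e$ on the bottom and on the outer side of the cylinder $(\overline B_n\setminus B_R)\times[0,h]$, and $|u_n-a(0)|\le2K$ on its inner side. Since $\cL_nv_n=\cL_n|x|^{2-N}=0$, the maximum principle gives
\[
|v_n-G_n(a(0))|\le2L\e+2KL\,(R/|x|)^{N-2}
\]
in this cylinder. In the limit,
\[
|G(u(x,t))-G(a(t))|\le3L\e+2KL\,(R/|x|)^{N-2}\qquad\text{for } |x|\ge R,\ t\in[0,h].
\]
If $h<T$, then \eqref{D} holds, and for $t\in[h,T]$ the left-hand side is at most $L\e+4KV(x)/h$ by \eqref{main}. In either case
\[
\limsup_{|x|\to\infty}\ \sup_{t\in[0,T]}|G(u(x,t))-G(a(t))|\le3L\e .
\]
As $\e$ is arbitrary, \eqref{inf} follows.
\end{proof}

\section{Uniqueness: proofs}
\begin{proof}[Proof of Theorem \ref{uniq}]
The function
\[
W(x,t):=\int_0^t\big[G(u_1(x,s))-G(u_2(x,s))\big]\,ds
\]
is continuous in $\R^N\times[0,T]$ and vanishes at $t=0$. By dominated convergence,
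\begin{equation}\label{Wdecay}
\sup_{t\in[0,T]}|W(x,t)|\le\int_0^T|G(u_1)-G(u_2)|(x,s)\,ds\to0\qquad\text{as } |x|\to\infty .
\end{equation}
For every $t\in(0,T]$ we have
\[
\pa_tW=G(u_1)-G(u_2),\qquad \Delta W=\rho\,(u_1-u_2).
\]
The first identity holds pointwise. The second holds in $\mathcal D'(\R^N)$, by \eqref{weak} with $\psi=\psi(x)$ of compact support.

Suppose that $W$ is positive somewhere. Then so is $W-\e t$ for some $\e>0$. By \eqref{Wdecay}, this function attains its maximum at a point $(x_0,t_0)$, and $t_0>0$. At that point $\pa_tW\ge\e$, and thus $u_1>u_2$. By continuity, $\Delta W(\cdot,t_0)>0$ in a ball centered at $x_0$. So $W(\cdot,t_0)$ is subharmonic in this ball and has a maximum at the center. It is therefore constant there, which contradicts $\Delta W(\cdot,t_0)>0$.

Hence $W\le0$, and by symmetry $W=0$. Differentiating in time gives $G(u_1)=G(u_2)$, that is, $u_1=u_2$.
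\end{proof}

\begin{remark}
The hypothesis at infinity was used only to know that $W\to0$ uniformly in time. So a solution is also determined by the uniform limit of $\int_0^tG(u(x,s))\,ds$ as $|x|\to\infty$, when this limit exists.
\end{remark}

\appendix
\section{Appendix: interior equicontinuity}
We prove Lemma \ref{equi} by the usual alternative between De Giorgi's iteration and a growth lemma (compare \cite{CE,DiB,Sacks}); no novelty is claimed. For $z=(x,t)$ write $Q_r(z):=\{|y-x|<r\}\times(t-r^2,t]$, and let $Q_r:=Q_r(0)$. We use two facts from the linear theory.

\begin{itemize}
\item[(a)] \emph{Parabolic Sobolev inequality} \cite[Chapter II, \S3]{LSU}. If $f$ is Lipschitz in $\overline Q_r$ and vanishes on the lateral boundary, then
\[
\|f\|^2_{L^{2+4/N}(Q_r)}\le C_N\Big(\sup_t\int_{B_r}f^2\,dx+\iint_{Q_r}|\nabla f|^2\,dx\,dt\Big).
\]
\item[(b)] \emph{Krylov--Safonov growth lemma} \cite{KS,FS}. Given $\lambda\in(0,1)$ and $\mu>0$, there is $\gamma=\gamma(N,\lambda,\mu)>0$ with the following property. Let $w\in C^{2,1}(\overline{Q_1(z)})$ be nonnegative and satisfy $\pa_tw\ge b\,\Delta w$, where $b$ is measurable and $\lambda\le b\le1/\lambda$. If $\ell>0$ and $|\{w\ge\ell\}\cap Q_1(z)|\ge\mu$, then $w(z)\ge\gamma\ell$.
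\end{itemize}

\begin{proof}[Proof of Lemma \ref{equi}]
Fix a compact set $\mathcal K\subset S_T$ and $\e>0$. Take $R>0$ such that all the cylinders $Q_R(z_0)$ with $z_0\in\mathcal K$ lie in one compact subset of $S_T$. On that subset the $\rho_n$, for $n$ large, lie between two fixed positive constants. We shall find $\theta\in(0,\frac12]$ and $\eta>0$ such that, for $z_0\in\mathcal K$ and $r\le R/2$,
\begin{equation}\label{osc}
\osc_{Q_{2r}(z_0)}v_n\ge4\e\quad\Longrightarrow\quad\osc_{Q_{\theta r}(z_0)}v_n\le\osc_{Q_{2r}(z_0)}v_n-\eta .
\end{equation}
Here and below, constants may depend on $\e$ but not on $n$, $z_0$ or $r$. Since $|v_n|\le KL$, a bounded number of applications of \eqref{osc} brings the oscillation below $4\e$, which proves the lemma.

By translation and parabolic scaling we may take $z_0=0$ and $r=1$. Write $u,v$ for $u_n,v_n$. After replacing $u,v,G_n(s)$ by $-u,-v,-G_n(-s)$ if necessary, we have $M:=\sup_{Q_2}v\ge2\e$. Let $E:=\{v<M-\e\}\cap Q_1$. We distinguish two cases according to a small constant $\mu>0$, which is fixed in the first one.

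\smallskip
\emph{Case $|E|\le\mu$.} For $j\ge0$ set
\[
k_j:=M-2\e+2^{-j}\e,\qquad r_j:=\tfrac12+2^{-j-1},\qquad A_j:=\{v<k_j\}\cap Q_{r_j},
\]
so that $A_0=E$. Let $w:=(k_j-v)_+$ and $\mathcal H:=\int_u^K(k_j-G_n(s))_+\,ds$. Then
\[
w^2/(2L)\le\mathcal H\le2Kw,\qquad \rho_n\,\pa_t\mathcal H=-w\,\Delta v .
\]
Take a cutoff $0\le\zeta\le1$ that equals $1$ in $Q_{r_{j+1}}$, vanishes on the parabolic boundary of $Q_{r_j}$, and satisfies $|\nabla\zeta|^2+|\pa_t\zeta|\le C4^j$. Integrating by parts over $B_{r_j}$,
\[
\frac d{dt}\int\rho_n\mathcal H\zeta^2\,dx+\int|\nabla(w\zeta)|^2\,dx=\int\big(w^2|\nabla\zeta|^2+2\rho_n\mathcal H\,\zeta\,\pa_t\zeta\big)\,dx .
\]
The integrand on the right is at most $C4^j$ in absolute value and vanishes outside $A_j$. So (a) gives $\|w\zeta\|^2_{L^{2+4/N}(Q_{r_j})}\le C4^j|A_j|$. Since $w\zeta\ge2^{-j-1}\e$ on $A_{j+1}$, it follows that
\[
|A_{j+1}|\le\big(C\,16^j|A_j|\big)^{1+2/N}.
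\]
If $\mu$ is small enough, induction gives $|A_j|\le\mu\,4^{-(N+2)j}\to0$. Hence $v\ge M-2\e$ in $Q_{1/2}$, and the oscillation has dropped by at least $2\e$.

\smallskip
\emph{Case $|E|>\mu$.} Choose $\theta\in(0,\frac12]$ so small that $|Q_1\setminus Q_1(z)|\le\mu/2$ for all $z\in Q_\theta$. For such $z$ we have $Q_1(z)\subset Q_2$ and $|E\cap Q_1(z)|\ge\mu/2$.

Where $v\ge\e$ we have $|u|\ge\e/L$, so $G_n'(u)\ge\min\{G'(s):\e/L\le|s|\le K\}>0$. Hence, for a small constant $\lambda$, the function $b:=\max\{G_n'(u)/\rho_n,\lambda\}$ satisfies $\lambda\le b\le1/\lambda$, and $\pa_tv=b\,\Delta v$ where $v\ge\e$.

Let $\Phi$ be smooth, concave and nondecreasing on $[0,\infty)$, with $\Phi(0)=0$, $\Phi(s)\le s$, and $\Phi=\e/2$ on $[\e,\infty)$. The function $w:=\Phi(M-v)\ge0$ is locally constant where $v<\e$, so
\[
\pa_tw-b\,\Delta w=-b\,\Phi''(M-v)\,|\nabla v|^2\ge0\qquad\text{in } Q_2 .
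\]
As $w=\e/2$ on $E$, (b) gives $M-v(z)\ge w(z)\ge\gamma\e/2$ for all $z\in Q_\theta$, with $\gamma=\gamma(N,\lambda,\mu/2)$.

\smallskip
In both cases \eqref{osc} holds with $\eta:=\min\{2\e,\gamma\e/2\}$.
\end{proof}

\end{document}
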